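# Validity of the semiclassical probabilities for Bianchi models up to the singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Vilenkin semiclassical scheme reproduces the probabilities of reduced phase space quantization for the Bianchi I anisotropies. The error bounds are uniform in time and, with stiff matter, are matched by lower bounds. Matter domination is not sufficient for agreement. Nor is it necessary once the background carries shear, since then only the quantum fluctuation of the shear energy must be small. Finitely many semiclassical branches describe an arbitrary state up to the singularity if and only if stiff matter is present. With stiff matter, the comparison extends to all class A models for packets with positive Kasner exponents prepared close to the singularity.

## I. Introduction

The Wheeler-DeWitt equation of a homogeneous Universe is of Klein-Gordon type, and its conserved current does not define a positive probability [1]. Two standard remedies use the isotropic Misner variable as a clock: *i*) solving the constraint classically and quantizing the resulting square root Hamiltonian [2] (reduced phase space quantization, RPSQ); *ii*) treating the clock in the WKB approximation, so that the anisotropies obey a local Schrödinger equation, as proposed by Vilenkin [3].

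Agostini, Cianfrani and Montani [4] compared the two methods for Bianchi I with perfect fluids. By expanding the RPSQ phase of a Gaussian packet, they concluded that the probabilities coincide when the anisotropy momenta are small relative to the matter term. They also concluded that the Vilenkin scheme cannot be used near the singularity. The review [5] adopts the same smallness criterion, and the scheme has been applied to weak anisotropies [6] and to the Bianchi IX corner [7]. Higher orders of the expansion are studied in [8,9], and local validity conditions in [10]. To our knowledge, the difference between the two probability distributions has not been bounded uniformly in time.

The difficulty is that the singularity lies at an infinite value of the clock. The neglected part of the phase grows without limit, and the two wave functions become orthogonal however small the momenta are. Norm estimates of the kind used for semiclassical packets [11] therefore cannot settle the question. We instead discard the part of the error that only changes the phase of the wave function in configuration space. Such position-dependent phases are familiar from long-range scattering [12] and from time-dependent WKB theory [13]. Here they lead to an estimate from which the elapsed time cancels.

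Let $\bar p$ and $\sigma$ be the mean and the spread of the anisotropy momenta, and let $\mu_1^2$ be the stiff part of the matter term. We obtain the following results.

- For the isotropic background of [4], the largest error in a probability over the whole evolution is bounded above and below by constant multiples of $\min\{1,(|\bar p|+\sigma)^3/\sigma\mu_1^2\}$, Eq. (22). The error can approach 1 while all the conditions of [4] hold.
- For a background with shear, the same is true with $\min\{1,\sigma(|\bar p|+\sigma)/\mu_1^2\}$. The shear may then exceed the matter term by any factor.
- If $\mu_1>0$, every state is described up to the singularity, to any accuracy, by finitely many Vilenkin branches. If $\mu_1=0$, the error tends to 1 for every state and every finite set of branches (Secs. VI and VII).
- The results for $\mu_1>0$ persist in all class A models, with the exact curvature potential, for packets that escape the potential walls, Eq. (26).

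## II. Constraint for class A Bianchi models

We use the Misner variables $\alpha$ and $\beta=(\beta_+,\beta_-)$, with momenta $p_\alpha$ and $p=(p_+,p_-)$, and we set $t=\alpha$. The constraint of a diagonal class A model with perfect fluids reads

$$-p_\alpha^2+p^2+\mu^2(t)+e^{4t}V(\beta)=0,\qquad \mu^2(t)=\sum_w\mu_w^2\,e^{3(1-w)t}. \tag{1}$$

The sum is finite, with $w\le1$ and $\mu>0$. Hence $\mu(t)$ decreases to $\mu_1$ as $t\to-\infty$, and $\mu_1>0$ exactly when a stiff component ($w=1$) is present. The ratio $p^2/\mu^2$ compares the shear and matter energy densities.

With $(\beta_1,\beta_2,\beta_3)=(\beta_++\sqrt3\beta_-,\ \beta_+-\sqrt3\beta_-,\ -2\beta_+)$, the potential is

$$V=\sum_a n_a^2e^{4\beta_a}-2\sum_{a<b}n_an_b\,e^{2\beta_a+2\beta_b}, \tag{2}$$

where the constants $n_a$ fix the Bianchi type. It is bounded below in all cases. Until Sec. VIII we consider Bianchi I, for which $V=0$.

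In what follows $\|\cdot\|$ is the $L^2$ norm and $\|G\|_{H^1}^2=\|G\|^2+\|\nabla G\|^2$. The positive constants $C$ and $c$ are absolute unless a dependence is indicated.

## III. RPSQ probabilities

Solving (1) for the expanding branch and quantizing gives

$$i\hbar\,\partial_t\psi=\omega(t,\hat p)\,\psi,\qquad \omega(t,p)=\sqrt{p^2+\mu^2(t)}. \tag{3}$$

The inner product chosen in [4] for a solution $\Phi$ of this equation is the $L^2$ product for $\psi=\sqrt2\,(\hat p^2+\mu_1^2)^{1/4}\Phi$, which solves the same equation. We take the probability density to be $|\psi|^2$, that is, the Newton-Wigner density [14].

The solution with momentum amplitude $f$ at time $t_0$ is

$$\psi(t,\beta)=\int\frac{d^2p}{2\pi\hbar}\,e^{\frac i\hbar[p\cdot\beta-\Theta(t,p)]}f(p),\qquad \Theta(t,p)=\int_{t_0}^t\omega(t',p)\,dt'. \tag{4}$$

We describe a packet by its center, its width and a normalized profile $F(q)$:

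$$f(p)=\frac1\sigma F\Big(\frac{p-\bar p}{\sigma}\Big),\qquad N_F=\big\|(1+q^2)^{5/2}F\big\|_{H^1}. \tag{5}$$

The number $N_F$ is finite for a Gaussian and for any smooth, rapidly decaying profile. A shift of the initial position translates all the distributions below equally, so we omit it.

## IV. Semiclassical approximation with shear

The Wheeler-DeWitt equation is $[\hbar^2(\partial_t^2-\Delta)+\mu^2]\Psi=0$. For each constant vector $k$, the Hamilton-Jacobi equation has the solution

$$S=k\cdot\beta-\int_{t_0}^t\Omega\,dt',\qquad \Omega(t)=\omega(t,k).$$

It describes a background whose anisotropies move with velocity $v=k/\Omega$. The choice made in [4] is $k=0$; a vacuum background with $k\neq0$ was used for another purpose in [15]. The Vilenkin ansatz $\Psi=\Omega^{-1/2}e^{iS/\hbar}\chi$ gives

$$2i\hbar\Omega\,(\partial_t+v\cdot\nabla)\chi=\hbar^2\Omega^{1/2}\partial_t^2(\Omega^{-1/2}\chi)-\hbar^2\Delta\chi .$$

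The scheme treats $\Omega$, $v$ and $\chi$ as slowly varying along the background trajectory. The first term on the right is thus replaced by $\hbar^2(v\cdot\nabla)^2\chi$. For $\psi_k=e^{iS/\hbar}\chi$ this yields

$$i\hbar\,\partial_t\psi_k=\omega_k(t,\hat p)\psi_k,\qquad \omega_k=\Omega+v\cdot(p-k)+\frac{|p-k|^2-[v\cdot(p-k)]^2}{2\Omega}. \tag{6}$$

The function $\omega_k$ is the quadratic Taylor polynomial of $\omega$ at $p=k$, as in Gaussian packet dynamics [11]. For $k=0$ it equals $\mu+p^2/2\mu$, the Hamiltonian of [4]. The solution is (4) with $\Theta$ replaced by $\Theta_k=\int_{t_0}^t\omega_k\,dt'$, and the Vilenkin density is $|\chi|^2=|\psi_k|^2$.

We measure the disagreement of two normalized states by the largest difference between the probabilities that they assign to a region $\mathcal B$:

$$D(\psi,\psi')=\sup_{\mathcal B}\Big|\int_{\mathcal B}\big(|\psi|^2-|\psi'|^2\big)d^2\beta\Big|=\frac12\big\||\psi|^2-|\psi'|^2\big\|_{L^1}\le\|\psi-\psi'\|. \tag{7}$$

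We write $D_k(t)=D(\psi(t),\psi_k(t))$ when both evolutions start from the same $f$.

## V. Comparison at all times

We first estimate how a density responds to a change of phase in momentum space. Define

$$T_\theta G(x)=\int\frac{d^2q}{2\pi}\,e^{iq\cdot x-i\theta(q)}G(q),$$

which is a unitary map for real $\theta$. We make three assumptions:

- $\theta_0$ is a real quadratic polynomial whose Hessian $M$ has eigenvalues of modulus at least $h>0$;
- $r$ is real and smooth, and its derivatives of orders 1 to 5 are bounded by $\delta h$ for $|q|\le2$;
- $G$ and $G'$ are supported in $|q|\le1$.

We shall show that the difference

$$B(G,G')=T_{\theta_0+r}G\;\overline{T_{\theta_0+r}G'}-T_{\theta_0}G\;\overline{T_{\theta_0}G'}$$

satisfies

$$\|B(G,G')\|_{L^1}\le C\delta\,\|G\|_{H^1}\|G'\|_{H^1}. \tag{8}$$

The bound does not depend on $h$, although the phase $r$ may be as large as $\delta h$.

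Since $\|B\|_{L^1}\le2\|G\|\|G'\|$ always holds, we may assume that $\delta$ is small. A translation in $x$ removes the linear part of $\theta_0$. We subtract $r(0)$ from $r$ and multiply by a fixed cutoff that equals 1 on $|q|\le1$ and vanishes for $|q|\ge2$. This leaves $B$ unchanged and gives $\|r\|_{C^5}\le C\delta h$ on the whole plane.

For $0\le s\le1$ set $\theta_s=\theta_0+sr$ and

$$\Lambda_s(q)=M^{-1}\nabla\theta_s(q)=q+sM^{-1}\nabla r(q).$$

This map is within $C\delta$ of the identity in $C^4$, and equals the identity for $|q|\ge2$. It is therefore a diffeomorphism whose inverse has bounded derivatives up to order four. The real function $\gamma_s=r\circ\Lambda_s^{-1}$ is supported in $|q|\le2$ and obeys $\|\gamma_s\|_{C^4}\le C\delta h$. Writing $\gamma_s(z)=\int\hat\gamma_s(\xi)e^{i\xi\cdot z}d^2\xi$, the Cauchy-Schwarz and Plancherel relations give

$$\int(1+|\xi|)^2\,|\hat\gamma_s(\xi)|\,d^2\xi\le C\delta h. \tag{9}$$

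Now define $g_s(x)=\gamma_s(M^{-1}x)$, so that $g_s(\nabla\theta_s(q))=r(q)$. With $\kappa=M^{-1}\xi$, we have

$$e^{i\kappa\cdot x}\,T_{\theta_s}G=T_{\theta_s}\big[e^{i\theta_s(q)-i\theta_s(q-\kappa)}G(q-\kappa)\big].$$

Since $|\kappa|\le|\xi|/h$ and $|\kappa\cdot M\kappa|\le|\xi|^2/h$, it follows that

$$\|G(\cdot-\kappa)-G\|\le\frac{|\xi|}h\|\nabla G\|,\qquad |\theta_s(q)-\theta_s(q-\kappa)-\kappa\cdot\nabla\theta_s(q)|\le C\frac{|\xi|^2}h .$$

Hence $e^{i\kappa\cdot x}T_{\theta_s}G$ and $T_{\theta_s}[e^{i\kappa\cdot\nabla\theta_s}G]$ differ in norm by at most $Ch^{-1}(1+|\xi|)^2\|G\|_{H^1}$. When we integrate against $\hat\gamma_s$ and use (9), the factor $h$ cancels:

$$\|E_sG\|\le C\delta\|G\|_{H^1},\qquad E_sG=T_{\theta_s}(rG)-g_s\,T_{\theta_s}G. \tag{10}$$

Because $g_s$ is real, it drops out of the derivative of the product:

$$\partial_s\big(T_{\theta_s}G\;\overline{T_{\theta_s}G'}\big)=-i\,E_sG\;\overline{T_{\theta_s}G'}+i\,T_{\theta_s}G\;\overline{E_sG'}.$$

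Integration over $s$, together with (10) and the Cauchy-Schwarz inequality, proves (8).

We now apply (8) to the Bianchi I model. Let $\mu_*$ be the minimum of $\mu$ between $t_0$ and $t$. Consider first amplitudes supported in $|p-\bar p|\le\rho$, and set

$$d=|\bar p-k|+\rho,\qquad \varepsilon(\rho)=\frac{d^2(|k|+d)}{\rho\,\mu_*^2}. \tag{11}$$

We use the variables $q=(p-\bar p)/\rho$ and $x=\rho\beta/\hbar$, and we take $\theta_0=\Theta_k/\hbar$ and $r=(\Theta-\Theta_k)/\hbar$. The Hessian of $\omega$ at $k$ is $(1-v\otimes v)/\Omega\ge\mu^2/\Omega^3$. We may therefore choose

$$h=\frac{\rho^2}\hbar\Big|\int_{t_0}^t\frac{\mu^2}{\Omega^3}\,dt'\Big|. \tag{12}$$

Suppose that $\varepsilon(\rho)\le1/16$. Then $d\le\mu_*/4$, so $\omega\ge\Omega/2$ on the disc $|p-k|\le2d$, which contains $|q|\le2$. Direct differentiation gives $|\nabla^3\omega|\le C|p|/\omega^3$. Homogeneity in $(p,\mu)$ gives $|\nabla^j\omega|\le C\omega^{1-j}$ for $j=4,5$. By Taylor's formula, on that disc

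$$|\nabla^j(\omega-\omega_k)|\le\begin{cases}C\,d^{3-j}(|k|+d)/\Omega^3,&j=1,2,3,\\ C\,\Omega^{1-j},&j=4,5.\end{cases}$$

Since $\rho\le d\le\Omega$, all five cases imply

$$\rho^j|\nabla^j(\omega-\omega_k)|\le C\,\frac{\rho\,d^2(|k|+d)}{\Omega^3}\le C\varepsilon(\rho)\,\frac{\rho^2\mu^2}{\Omega^3}.$$

Integrating in time and comparing with (12), we find that (8) holds with $\delta=C\varepsilon(\rho)$. For $\varepsilon(\rho)>1/16$ the same conclusion follows from the trivial bound on $B$.

It remains to remove the support restriction. Write $\varepsilon_k=\varepsilon(\sigma)$, and note that $\varepsilon(L\sigma)\le L^2\varepsilon_k$ for $L\ge1$. Rescaling a profile by $L$ increases its $H^1$ norm by at most a factor $L$. Thus two profiles in the variable of (5), supported in $|q|\le L$, obey (8) with $\delta=CL^4\varepsilon_k$.

Let $F_l$, for $l\geq0$, be $F$ multiplied by a smooth cutoff that equals 1 on $|q|\le2^{l-1}$ and vanishes for $|q|\ge2^l$. Put $F_{-1}=0$. Then $\|F_l\|_{H^1}\le CN_F$ and $\|F_l-F_{l-1}\|_{H^1}\le C2^{-5l}N_F$. In the telescoping sum

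$$B(F,F)=\sum_{l\ge0}\big[B(F_l-F_{l-1},F_l)+B(F_{l-1},F_l-F_{l-1})\big]$$

the $l$-th term has $L^1$ norm at most $C2^{-l}N_F^2\varepsilon_k$. We conclude that, **for every matter content, background and time,**

$$D_k(t)\le C\,N_F^2\,\varepsilon_k. \tag{13}$$

The right side involves neither $\hbar$ nor the elapsed time. For the isotropic background and for the background that follows the packet, the parameter is

$$\varepsilon_0=\frac{(|\bar p|+\sigma)^3}{\sigma\mu_*^2},\qquad \varepsilon_{\bar p}=\frac{\sigma(|\bar p|+\sigma)}{\mu_*^2}. \tag{14}$$

For the Gaussian profile $F=(2\pi)^{-1/2}e^{-q^2/4}$ we can be more explicit. Since $\Theta_k$ is quadratic, $|\psi_k|^2$ is a Gaussian with mean $\nabla\Theta_k(\bar p)$ and covariance $\hbar^2/4\sigma^2+\sigma^2(\nabla^2\Theta_k)^2$, where $\nabla^2$ denotes the Hessian. Put $\tau=\int_{t_0}^tdt'/\mu$. For $k=0$ the mean is $\tau\bar p$, and the width in each direction is

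$$\Sigma=\Big(\frac{\hbar^2}{4\sigma^2}+\sigma^2\tau^2\Big)^{1/2}.$$

For $k=\bar p$ the two widths are $\Sigma\,[1+O(\bar p^2/\mu_*^2)]$, and the mean is displaced from $\tau\bar p$ by the distance

$$X=|\bar p|\,\Big|\int_{t_0}^t\Big(\frac1\mu-\frac1{\sqrt{\mu^2+\bar p^2}}\Big)dt'\Big|.$$

A small relative change in the widths of a Gaussian changes $D$ by an amount of the same order. Two isotropic Gaussians of width $\Sigma$ at distance $X$ have $D=\operatorname{erf}(X/2\sqrt2\,\Sigma)$. Finally, (13) places the RPSQ density within $C\varepsilon_{\bar p}$ of $|\psi_{\bar p}|^2$. Therefore, at all times,

$$\Big|D_0(t)-\operatorname{erf}\Big(\frac{X}{2\sqrt2\,\Sigma}\Big)\Big|\le C\,\frac{(|\bar p|+\sigma)^2}{\mu_*^2}. \tag{15}$$

The right side is the quantity assumed small in [4], but the error function need not be small. To see this, fix any fluid mixture and any $t\ne t_0$, and take $|\bar p|=\eta\mu_*$ and $\sigma=\eta^4\mu_*$. Multiply $\mu$ by a constant large enough that $\sigma^2|\tau|\ge\hbar$. Then $X/\Sigma\ge c/\eta$, with $c$ depending only on the mixture and the two times.

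As $\eta\to0$, both $(|\bar p|+\sigma)/\mu_*$ and the WKB parameter $\hbar|\partial_t\mu^2|/\mu^3$ tend to zero, while $D_0(t)\to1$. Matter domination therefore does not guarantee agreement: the two packets drift apart by more than their width.

## VI. Comparison at the singularity

To obtain lower bounds we study the distribution of $\beta/t$ as $t\to-\infty$. From (4), its characteristic function is

$$\big\langle e^{i\lambda\cdot\hat\beta/t}\big\rangle=\int d^2p\;\overline{f(p)}\,f\Big(p-\frac{\hbar\lambda}t\Big)\exp\frac i\hbar\Big[\Theta(t,p)-\Theta\Big(t,p-\frac{\hbar\lambda}t\Big)\Big]. \tag{16}$$

Locally uniformly for $p\neq0$, we have

$$\frac{\nabla\Theta}t\to u(p)=\frac p{\sqrt{p^2+\mu_1^2}},\qquad \frac{\nabla\Theta_k}t\to u_k(p)=u(k)+\nabla u(k)\,(p-k). \tag{17}$$

The second limit excludes the case in which both $k$ and $\mu_1$ vanish. Translations are continuous in $L^2$, so dominated convergence applies to (16). It shows that $\beta/t$ converges in distribution to $u(p)$ in RPSQ and to $u_k(p)$ in the Vilenkin scheme, with $p$ distributed as $|f|^2$. Consequently, for every continuous $\varphi$ with values in $[0,1]$,

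$$\liminf_{t\to-\infty}D_k(t)\ge\int d^2p\,|f|^2\,\big[\varphi(u_k(p))-\varphi(u(p))\big]. \tag{18}$$

Suppose first that $\mu_1>0$, and set $\mu_*=\mu_1$ in (14). Let $k$ be $0$ or $\bar p$, and let $|F|^2$ have zero mean, so that $\bar p$ is the mean momentum. Every open half-plane bounded by a line through $q=0$ then has positive probability.

For a unit vector $n$, consider the set

$$\mathcal E_n=\{q:\ |q|\le L,\ \ q\cdot n\ge a,\ \ |q_\perp|\ge a\},$$

where $q_\perp$ is the component orthogonal to $n$. Its probability is continuous in $n$, and increases to that of the half-plane as $a\to0$ and $L\to\infty$. By compactness of the circle, we can fix $a\le1\le L$, depending only on $F$, so that this probability has a positive lower bound for all $n$.

Take $n$ along $\bar p$, or arbitrary if $\bar p=0$, and write $y=p\cdot n$ and $\phi(y)=y/\sqrt{y^2+\mu_1^2}$. Then

$$n\cdot u_k(p)=\ell(y)=\phi(|k|)+\phi'(|k|)\,(y-|k|).$$

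Since $\phi$ is concave on the positive axis,

$$n\cdot u(p)\le\phi(y)\le\ell(y)\quad\text{for }y\ge0,\qquad n\cdot u(p)<0\quad\text{for }y<0. \tag{19}$$

Put $\Omega_1=\sqrt{k^2+\mu_1^2}$ and $m=\sigma\phi'(|k|)=\sigma\mu_1^2/\Omega_1^3$. We choose $\varphi(z)$ to be $[n\cdot z-\ell(|\bar p|)]/Lm$, truncated to $[0,1]$. Because $\ell(|\bar p|)\ge0$, Eq. (19) makes the integrand in (18) nonnegative everywhere.

For $q\in\mathcal E_n$ we have $\ell(y)-\ell(|\bar p|)=m\,q\cdot n\in[am,Lm]$. There, the bracket in (18) is at least

$$\frac1L\min\Big\{a,\frac\Gamma m\Big\},\qquad \Gamma=\ell(y)-n\cdot u(p). \tag{20}$$

On the same set $y\ge a(|\bar p|+\sigma)$ and $|p_\perp|\ge a\sigma$. Three cases arise.

- If $k=0$, the inequality $1-(1+z)^{-1/2}\ge\frac14\min\{1,z\}$ gives
$$\frac\Gamma m\ge\frac y{4\sigma}\min\Big\{1,\frac{y^2}{\mu_1^2}\Big\}\ge\frac{a^3}4\min\{1,\varepsilon_0\}.$$
- If $k=\bar p$ and $L\sigma\le\Omega_1$, then $p^2+\mu_1^2\le4\Omega_1^2$, and
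$$\frac\Gamma m\ge\frac{\phi(y)-n\cdot u(p)}m\ge\frac{y\,p_\perp^2}{2m\,(p^2+\mu_1^2)^{3/2}}\ge\frac{a^3}{16}\,\varepsilon_{\bar p}.$$
- If $k=\bar p$ and $L\sigma>\Omega_1$, we use $\Gamma\ge\int_{|k|}^y[\phi'(|k|)-\phi'(z)]\,dz$. Keeping only the range $a\sigma/2\le z-|k|\le a\sigma$ gives
$$\frac\Gamma m\ge\frac a2\Big[1-\Big(1+\frac{a^2}{4L^2}\Big)^{-3/2}\Big].$$

In each case, with $c_F>0$ depending only on the profile,

$$\liminf_{t\to-\infty}D_k(t)\ge c_F\min\{1,\varepsilon_k\}. \tag{21}$$

Combining this with (13), **for $\mu_1>0$ and $k=0$ or $k=\bar p$ we obtain**

$$c_F\min\{1,\varepsilon_k\}\ \le\ \sup_{t\in\mathbb R}D_k(t)\ \le\ CN_F^2\min\{1,\varepsilon_k\}. \tag{22}$$

For a given profile, the necessary and sufficient conditions for agreement at all times are thus

$$(|\bar p|+\sigma)^3\ll\sigma\mu_1^2\quad(k=0),\qquad\qquad \sigma(|\bar p|+\sigma)\ll\mu_1^2\quad(k=\bar p). \tag{23}$$

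The quantity $\sigma(|\bar p|+\sigma)$ is the size of the fluctuation of $p^2$. The second condition can therefore be met for any value of $|\bar p|/\mu_1$.

This agreement holds for the probabilities only. The difference $\Theta-\Theta_k$ equals $t$ times a nonconstant real analytic function of $p$, plus a term that converges as $t\to-\infty$. The Riemann-Lebesgue lemma then gives $\langle\psi_k,\psi\rangle\to0$ for every $f$.

Suppose now that $\mu_1=0$. The RPSQ limit $u(p)=p/|p|$ lies on the unit circle. For $k\ne0$, the Vilenkin limit is $u_k(p)=(k+p_\perp)/|k|$, with $p_\perp$ the part of $p$ orthogonal to $k$. It lies on a tangent line and meets the circle with probability zero. For $k=0$, Eq. (16) with $\tau$ in place of $t$ shows that $\beta/\tau$ converges in distribution to $p$. Since $\tau/t\to\infty$, the ratio $\beta/t$ escapes every bounded set.

Hence the region $\big||\beta/t|-1\big|\le\eta$ has RPSQ probability tending to 1. The limiting norm of any Vilenkin branch in this region can be made as small as we wish by reducing $\eta$. By the triangle inequality, the same holds for any finite sum of branches. Therefore, **without stiff matter,**

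$$\lim_{t\to-\infty}D\Big(\psi(t),\sum_j\psi_{k_j}(t)\Big)=1 \tag{24}$$

for every state and every normalized finite superposition of branches, whatever their initial data.

## VII. Comparison for arbitrary states

The Vilenkin proposal allows superpositions of WKB branches [3]. With stiff matter, this removes the remaining restriction on the width of the packet. In this section $t\le t_0\le0$ and $\mu_1>0$. The constants may depend on $\hbar$, the matter content and the functions $\tilde f$ and $F$ introduced below, but not on $\sigma$, $t$ or $t_0$.

Let $f$ be any normalized state, and approximate it by a continuous $\tilde f$ of compact support. Let $Q$ be the open unit square centered at the origin. Choose a normalized $F\in C_c^\infty(Q)$ close in $L^2$ to the indicator function of $Q$. For small $\sigma$, the state

$$f_\sigma=\sum_j\frac{c_j}\sigma F\Big(\frac{p-k_j}\sigma\Big),\qquad k_j\in\sigma\mathbb Z^2,\qquad c_j\propto\tilde f(k_j),\qquad \sum_j|c_j|^2=1,$$

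is then as close to $f$ as we wish. It has $O(\sigma^{-2})$ terms with disjoint supports.

Let $\psi^{(j)}$ be the RPSQ evolution of the $j$-th packet, and $\psi_{k_j}$ its Vilenkin evolution on the background $k_j$. We compare $\sum c_j\psi^{(j)}$ with $\sum c_j\psi_{k_j}$ in two ranges of $T=t_0-t$.

For $T\le\sigma^{-5/2}$, the phases differ on each cell by at most $CT\sigma^3$. The two sums then differ in norm by at most $C\sigma^{1/2}$.

For $T\ge\sigma^{-5/2}$, we show that the branches have separated. On bounded sets of momenta the Hessian of $\Theta$ is definite, with eigenvalues of order $T$. The regions $\mathcal R_j=\nabla\Theta(t,k_j+\sigma Q)$ are therefore disjoint. On the support of the $j$-th packet, $\nabla\Theta$ stays at distance at least $cT\sigma$ from the complement of $\mathcal R_j$. So does $\nabla\Theta_{k_j}$, which differs from it by $O(T\sigma^2)$.

Use the scaled variables of Sec. V, with $\rho=\sigma$ and $h=T\sigma^2/\hbar\geq\sigma^{-1/2}/\hbar$. Outside $\mathcal R_j$, either phase $\theta$ satisfies

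$$|x-\nabla\theta(q)|\ge c\,\big(h+|x-\nabla\theta(0)|\big)$$

on the support of $F$, and its higher derivatives are $O(h)$. Five integrations by parts bound the norms of $\psi^{(j)}$ and $\psi_{k_j}$ outside $\mathcal R_j$ by $Ch^{-4}\le C\sigma^2$.

Since $\sum|c_j|\le C/\sigma$, restricting every term to its own region changes each sum by $O(\sigma)$ in norm. The restricted terms do not interfere. By (13), the distance between the two sums is thus at most

$$\sum_j|c_j|^2D(\psi^{(j)},\psi_{k_j})+C\sigma\le C\sigma .$$

Finally, replacing $f_\sigma$ by $f$ in the RPSQ evolution costs at most $\|f-f_\sigma\|$, by (7). Hence, **with stiff matter, for every state and every $\eta>0$ there is a finite superposition of branches with**

$$\sup_{t\le t_0}D\Big(\psi(t),\sum_jc_j\psi_{k_j}(t)\Big)\le\eta. \tag{25}$$

By (24), the presence of stiff matter is also necessary for this to hold.

## VIII. Comparison for the curved models

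We now restore the potential (2) and assume $\mu_1>0$. The RPSQ and Vilenkin Hamiltonians on $L^2(\mathbb R^2)$ become

$$H=\sqrt A,\quad A=\hat p^2+\mu^2+e^{4t}V,\qquad\qquad H_k=\omega_k(t,\hat p)+\frac{e^{4t}V}{2\Omega}.$$

The operators $A$ and $H_k$ are defined as quadratic forms. We take $t_0$ negative enough that $A\ge\mu_1^2/2$ for $t\le t_0$, and we denote the two evolutions by $\psi^V$ and $\psi_k^V$.

Their existence follows from Kisyński's theorem [16]. It states that a self-adjoint family on a compact time interval, uniformly bounded below, with constant form domain and forms of class $C^2$ in time, generates a unitary propagator. Data in the operator domain then give strongly differentiable solutions. These hypotheses are immediate for $H_k$. For $H$ we use

$$\sqrt A=\frac1\pi\int_0^\infty\lambda^{-1/2}(1-\lambda R_\lambda)\,d\lambda,\qquad R_\lambda=(A+\lambda)^{-1}.$$

On a compact interval the forms $A(t)$ are mutually comparable, so the form domain of $\sqrt A$ is constant by operator monotonicity. The time derivatives of $A$ are bounded as forms by multiples of $A$. Those of $\lambda R_\lambda$ are then bounded by multiples of $\lambda R_\lambda AR_\lambda\le A(A+\lambda)^{-1}$. By operator monotonicity again, the last operator can be evaluated at one fixed time, at the cost of a constant. This provides an integrable majorant, so the form of $H$ is smooth in $t$.

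A motion $\beta=tz$ has Kasner exponents $(1+z_a)/3$, where the $z_a$ are formed from $z$ as the $\beta_a$ are from $\beta$. Define the open convex set

$$\mathcal K=\{z:\ 1+z_a>0\ \text{ whenever }n_a\ne0\}.$$

For types VIII and IX it is the triangle of positive Kasner exponents, in which the classical solutions with stiff matter end [17].

Consider first $f\in C_c^\infty$ such that $u(p)$ and $u_k(p)$ lie in $\mathcal K$ on its support. We use Cook's method [18] with a moving cutoff. The constants below may depend on $f$, $k$, $\hbar$ and the model, but not on $t_0$.

Let $K\subset\mathcal K$ be the compact convex hull of the origin and of these velocities. Choose $j\in C_c^\infty(\mathcal K)$ equal to 1 near $K$, and set $J=j(\beta/t)$. Two estimates hold for all $t\le t_0$, once $t_0$ is sufficiently negative.

1. On the support of $J$ we have $|e^{4t}V|\le Ce^{-c|t|}$, by (2).
2. Let $b(p)$ be smooth. On the closure of the set $J\ne1$, the $L^2$ norms of $b(\hat p)\psi$ and $b(\hat p)\psi_k$ are $O(|t|^{-N})$ for every $N$. The constants involve finitely many derivatives of $b$ on the support of $f$.

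To prove the second estimate, note that $\nabla\Theta/t$ is the factor $(t-t_0)/t\in[0,1]$ times an average of velocities. As $t_0\to-\infty$, it approaches $K$ uniformly in $t\le t_0$. Thus $|\beta-\nabla\Theta|\ge c(|t|+|\beta|)$ where $J\ne1$, while the higher derivatives of $\Theta$ are $O(|t|)$. Repeated integration by parts in (4) gives the claim, and the same argument applies to $\Theta_k$.

Let $A_0=\hat p^2+\mu^2$. The integral formula for the square root gives

$$\big(\sqrt A\,J-J\sqrt{A_0}\big)\psi=\frac1\pi\int_0^\infty\lambda^{1/2}R_\lambda\,W\,(A_0+\lambda)^{-1}\psi\,d\lambda,$$

where

$$W=AJ-JA_0=e^{4t}VJ-\hbar^2\big(\Delta J+2\nabla J\cdot\nabla\big).$$

The two estimates yield $\|W(A_0+\lambda)^{-1}\psi\|\le C_N(1+\lambda)^{-1}|t|^{-N}$. Since $\|R_\lambda\|\le C/(1+\lambda)$, the integral converges and is $O(|t|^{-N})$. The term $(\partial_tJ)\psi$ is equally small, so

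$$\|(i\hbar\partial_t-H)J\psi\|\le C_N|t|^{-N}.$$

The same bound holds for $(i\hbar\partial_t-H_k)J\psi_k$. Indeed, this remainder consists of $e^{4t}VJ\psi_k/2\Omega$ and of terms containing derivatives of $J$. Integrating from $t$ to $t_0$ by Duhamel's formula, and removing $J$ by the second estimate, we find for every $N$

$$\sup_{t\le t_0}\big(\|\psi^V-\psi\|+\|\psi_k^V-\psi_k\|\big)\le C_N|t_0|^{-N}.$$

For a general packet, let $f_{\rm out}$ be the part of $f$ on which $u(p)$ or $u_k(p)$ lies outside $\mathcal K$. We can approximate $f-f_{\rm out}$ in $L^2$ by amplitudes of the kind just considered. Unitarity and (7) then give

$$\limsup_{t_0\to-\infty}\ \sup_{t\le t_0}\big|D(\psi^V,\psi_k^V)-D_k(t)\big|\le4\|f_{\rm out}\|. \tag{26}$$

The constants in (13) and (21) do not depend on $t_0$. Therefore, **in every class A model with stiff matter, both bounds in (22) hold for the supremum over $t\le t_0$, up to the error (26).** That error vanishes when the velocities of the packet lie in $\mathcal K$.

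The norm estimate is linear, so it can also be applied to each branch of Sec. VII. Let $f$ be any state with $u(p)\in\mathcal K$ wherever $f\ne0$. We may choose $\tilde f$ with compact support in $u^{-1}(\mathcal K)$, and for small $\sigma$ all the branch velocities then lie in $\mathcal K$. Thus (25) holds in the curved models for every such state, provided $t_0$ is sufficiently negative.

## IX. Conclusions

We have replaced the criterion of small anisotropy momenta [4] by the necessary and sufficient conditions (23), with errors that are uniform in time and of optimal order. On an isotropic background the earlier criterion is necessary but not sufficient. A packet narrow in momentum can resolve the small difference between the RPSQ and Vilenkin velocities. On a background with shear, the mean anisotropy is unrestricted, and only the fluctuation of its energy must be small compared with the stiff matter term.

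Whether the semiclassical probabilities survive up to the singularity is decided by the matter content. In Bianchi I, any amount of stiff matter allows every state to be described by finitely many branches. Without it, no finite superposition describes any state.

Two limitations remain. The comparison is between the RPSQ and Vilenkin schemes, and makes no claim about exact Wheeler-DeWitt solutions. In the curved models it covers packets that have entered their final Kasner epoch; we have not shown that every quantum state does so.
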